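\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oH}{\overline{H}}
\newcommand{\eps}{\varepsilon}

\title{Stability and tail asymptotics of\\ M/GI/1 retrial queues with backoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the M/GI/1 retrial queue with exponential backoff, in which a
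customer's mean retrial time is multiplied by $b>1$ after each failure. Let
$S$ be the service time, $\rho$ the traffic intensity and
$\kappa=\log(1/\rho)/\log b$. We prove that the queue is stable if and only if
$b\rho<1$ and $\EE S^{1+1/\kappa}<\infty$. Its capacity therefore depends on
the tail of the service time, and it can be arbitrarily small. We then obtain
the mean queue length in closed form. For regularly varying service times we
find the exact tail asymptotics of the stationary queue length. The tail is
that of the queue without retrials times a log-periodic factor which is strictly
larger than one. Thus the known tail equivalence of queues with and without
retrials fails under exponential backoff. It remains true when the ratio of
successive mean retrial times tends to one, as in polynomial and truncated
exponential backoff. No decoupling approximation is used.
\end{abstract}

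\section{Introduction}

In a retrial queue, a customer who finds the server busy goes to an
\emph{orbit} and keeps trying until it finds the server idle. The theory is
presented in the books \cite{Arta08,Fali97} and the survey \cite{Phun19}. Under
the classical retrial policy, the successive retrial times of a customer are
independent and exponential with a common mean.

For this policy, retrials matter little when the queue is long. The stability
condition is the usual one, $\rho<1$ \cite{Fali97,Moro07}. Moreover, let $L$ and
$L^{(\infty)}$ be the stationary queue lengths with and without retrials. Shang,
Liu and Li \cite{Shan06} prove for the M/GI/1 queue that
\begin{equation}\label{equiv}
\PP(L>x)\sim\PP(L^{(\infty)}>x),\qquad x\to\infty,
\end{equation}
if $L^{(\infty)}$ is subexponential. Yamamuro \cite{Yama12} extends this to batch
Poisson arrivals, and Masuyama \cite{Masu13} to batch Markovian arrivals. Liu
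and Zhao \cite{LiuZ18} and Liu, Min and Zhao \cite{LiuM18} give second-order
refinements. These works use a stochastic decomposition of $L$, or a matrix
analogue of it, for which the orbit must be described by its size alone.

In communication and computer systems, however, blocked requests usually
\emph{back off}: they wait longer after each failure. We consider two regimes.

\begin{defn}
A customer that has failed $k+1$ times is in \emph{stage} $k$. Its next retrial
time is exponential with mean $m_k$, where $0<m_0\le m_1\le\cdots$.
\begin{enumerate}
\item[(E)] The backoff is \emph{exponential} if $m_k=mb^k$ with $m>0$ and $b>1$.
\item[(S)] The backoff is \emph{slow} if $m_{k+1}/m_k\to1$.
\end{enumerate}
\end{defn}

Class (S) contains the classical policy, polynomial backoff and truncated
exponential backoff.

Backoff has been studied mainly for channels with collisions. There Aldous
\cite{Aldo87} proves that binary exponential backoff is unstable at every
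positive arrival rate, and Goldberg and Lapinskas \cite{Gold26} prove the same for
all backoff protocols. Combes, Mathieu and Bonald \cite{Comb26} give conditions
for positive recurrence with finitely many saturated sources. Quantitative
studies commonly use the decoupling approximation, in which attempts fail
independently with a fixed probability \cite{Bian00,Kwak05,Wong10}. In a retrial
queue that probability would be $\rho$. The approximation then predicts
stability for $b\rho<1$ and, as in Cho and Jiang \cite{Cho09}, a delay with tail
index
\begin{equation}\label{kappa}
\kappa=\frac{\log(1/\rho)}{\log b}.
\end{equation}
We know of no earlier exact result for the retrial queue under (E).

This paper proves three results.
\begin{enumerate}
\item Under (E), the queue is stable if and only if $b\rho<1$ \emph{and} the service
time $S$ satisfies $\EE S^{1+1/\kappa}<\infty$ (Theorem~\ref{thm-stab}). Thus the
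decoupling prediction is correct when $S$ has finite variance, but not in general.
\item Under (E), the mean queue length is given by a formula of
Pollaczek--Khinchine type (Theorem~\ref{thm-mean}).
\item For regularly varying service times, (\ref{equiv}) holds under (S) and fails
under (E). In the latter case we identify the ratio of the two tails
(Theorem~\ref{thm-tail}).
\end{enumerate}
We treat Poisson arrivals only. Hence the third result extends (\ref{equiv}) in
the retrial policy, but does not contain the theorem of \cite{Masu13}.

The moment condition has a simple heuristic explanation. A service of length $y$
leaves about $\lambda y$ customers whose mean retrial times are of order $y$.
After $d$ more attempts, about $\lambda y\rho^d$ of them remain. The last one leaves
when $\rho^d\approx1/y$, which takes time $yb^d\approx y^{1+1/\kappa}$. The
difficulty is that the blocking probability is produced by the orbit itself, which
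evolves on infinitely many time scales. Our main tool is a Lyapunov function that
handles all these scales at once and works at the critical exponent $\kappa$.

Section~\ref{sec-pre} fixes notation and recalls known results.
Section~\ref{sec-main} states the theorems and derives them from several lemmas.
Section~\ref{sec-key} proves the key lemma, on the Lyapunov function. The other
lemmas are proved in the appendix.

\section{Preliminary}\label{sec-pre}

\subsection{Basic definitions and notation}

Customers arrive according to a Poisson process of rate $\lambda>0$. Their service
times are independent copies of $S>0$, with distribution $H$, tail $\oH$ and mean
$h<\infty$. We put $\rho=\lambda h$. We write $H\in\mathcal R(-\alpha)$ if
$\oH(vx)/\oH(x)\to v^{-\alpha}$ as $x\to\infty$ for every $v>0$. The letters $c$ and $C$
denote positive constants that may change from line to line.

We use the Mecke formula \cite[Chapter 4]{Last17}. If $\mathcal N$ is a Poisson
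process with intensity measure $\nu$ and $f\ge0$, then
\[
\EE\sum_{x_1,\dots,x_r}f(x_1,\dots,x_r,\mathcal N)
=\int\EE f\Big(x_1,\dots,x_r,\mathcal N+\sum_i\delta_{x_i}\Big)\nu(dx_1)\cdots\nu(dx_r),
\]
where the first sum is over distinct points of $\mathcal N$.

\subsection{Tail asymptotics for the M/GI/1 queue without retrials}

\begin{prop}[\cite{Asmu99}; see also {\cite[Section 2.2]{Masu13}}]\label{prop-std}
If $\rho<1$ and $H\in\mathcal R(-\alpha)$ with $\alpha>1$, then
\[
\PP(L^{(\infty)}>x)\sim\frac{\lambda}{1-\rho}\int_{x/\lambda}^\infty\oH(s)\,ds .
\]
\end{prop}

\section{Main results}\label{sec-main}

\subsection{M/GI/1 retrial queue with backoff}

There is one server and no waiting room. An arriving or retrying customer who finds
the server idle starts service. An arrival that finds it busy enters stage $0$, and
a stage-$k$ customer that finds it busy enters stage $k+1$. Arrivals, service times
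and retrial times are independent.

We attach the service time to a customer on arrival. The state $X(t)$ consists of
the residual service time $R$ and the list $(S_i,k_i)$, $1\le i\le N$, of service
times and stages of the orbiting customers, \emph{in order of arrival}. Put
\[
\chi=\one(R>0),\qquad L=N+\chi,\qquad V=R+\sum_{i=1}^NS_i .
\]
Let $A(t)$ be the work arriving in $(0,t]$ and $B(t)=\int_0^t\chi(s)ds$. Then
$V(t)=V(0)+A(t)-B(t)$. Unless stated otherwise, the system starts empty.

A service time has no influence before the service starts. So, given $\chi$, $N$ and
the stages, $S_1,\dots,S_N$ are independent with distribution $H$. By the
Chernoff bound, for large $x$ and all $t$,
\begin{equation}\label{LV}
\PP\big(L(t)>x,\ V(t)<hx/3\big)\le e^{-cx}.
\end{equation}

Let $\Lambda$ be the time from an arrival to an empty system until the system is
next empty. The queue is \emph{stable} if $\EE\Lambda<\infty$. In that case $X$ is a
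positive recurrent regenerative process. It has a stationary distribution, which
gives both the time averages and the averages seen by arrivals. Under $\PP$ and $\EE$,
the symbols $L,N,V,R,\chi$ without a time argument refer to this distribution.

For a function $F$ of the state, let $\Delta_sF$ be its change at an arrival with
service time $s$. Let $\calA_0F$ be its mean rate of change due to service and
retrials, where the service term is an upper right derivative. The generator is
$\calA F=\calA_0F+\lambda\int\Delta_sF\,H(ds)$. Suppose that $F\ge0$ is locally
Lipschitz in $R$ and that $\calA F\le f$, with $f$ bounded above. Localization and
Fatou's lemma then give \emph{Dynkin's inequality}
\[
\EE F(X(\sigma))\le F(X(0))+\EE\int_0^\sigma f(X(t))\,dt
\]
for bounded stopping times $\sigma$ (cf.\ \cite{Meyn93}).

\subsection{Stability condition}

\begin{thm}\label{thm-stab}
\begin{enumerate}
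\item[(i)] Under {\rm(E)}, the queue is stable if and only if
\[
b\rho<1\qquad\text{and}\qquad\EE S^{1+1/\kappa}<\infty .
\]
\item[(ii)] Under {\rm(S)}, the queue is stable if $\rho<1$ and $\EE S^{1+\eps}<\infty$
for some $\eps>0$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\EE S^2<\infty$, the condition in (i) is $\rho<1/b$. For Pareto service times of
index $\alpha\in(1,2)$, it is $\rho<b^{-1/(\alpha-1)}$. Binary backoff thus has capacity
$1/2$ for finite variance, $1/4$ for $\alpha=1.5$, and $2^{-10}$ for $\alpha=1.1$. The
capacity does not depend on $m$.
\end{rem}

The proof uses four lemmas. The first is the key to the paper, and its proof is
deferred to Section~\ref{sec-key}.

\begin{lem}\label{lem-key}
Let $\rho<1$ and $\gamma>1$. Suppose that $\EE S^{1+1/\gamma}<\infty$ and that
$m_{k+1}\le\rho^{-1/\gamma}m_k$ for all large $k$. Then there are constants
$\delta,C>0$ and, for every large $u$, a function $F_u\ge0$, locally Lipschitz in $R$,
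with the following properties.
\begin{enumerate}
\item[(i)] $F_u=0$ if $V\le u$. In every state,
\[
F_u\le Cu^{-1/\gamma}\Big(V^{1+\gamma}+\sum_{i:\,S_1+\dots+S_i>u}S_im_{k_i}^\gamma\Big)^{1/\gamma}.
\]
\item[(ii)] In every state and for every Borel set $\bbB\subset(0,\infty)$,
\begin{align*}
\calA_0F_u+\lambda\int_{\bbB}\Delta_sF_u\,H(ds)
\le{}&-\delta\one(V\ge2u)+Cu^{-1/\gamma}\one(V>u/2)\\
&+Cu^{-1/\gamma}\,\EE[S^{1+1/\gamma};\,S\in\bbB,\ S>u/2].
\end{align*}
\end{enumerate}
\end{lem}

\begin{lem}\label{lem-tight}
If $\limsup_{t\to\infty}t^{-1}\int_0^t\PP(L(s)\le x)\,ds>0$ for some $x$, then the
queue is stable.
\end{lem}

In particular, an unstable queue does more than fail to empty: its length tends to
infinity in time-averaged probability.

The next two lemmas involve the bound
\begin{equation}\label{good}
|B(t)-\rho t|\le3y+\eps t^{1/p}.
\end{equation}

\begin{lem}\label{lem-lin}
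Assume {\rm(E)} and $b\rho\le1$.
\begin{enumerate}
\item[(i)] Let $\eps>0$, $1\le p<2$ and $\EE S^p<\infty$. The probability that
(\ref{good}) holds for all $t\ge0$ tends to one as $y\to\infty$, uniformly over initial
states with $V(0)\le y$.
\item[(ii)] If the queue is stable, $b\rho<1$ and $\EE S^2<\infty$, then $\EE V<\infty$.
\end{enumerate}
\end{lem}

A \emph{virtual customer} retries by the same rule as the others, against a given path
$\chi$. It disappears when it finds the server idle. A real customer does not affect
$\chi$ before its service starts, so until then it is a virtual customer of the system
from which it has been deleted. Suppose a virtual customer is in stage $k_0$ at time
$t_0$. Given $k>k_0$ and numbers $\ell_j>0$, let $\calE_k$ be the event that, for
$j=k_0,\dots,k-1$, its (remaining) sojourn in stage $j$ is at most $\ell_jm_j$ and ends
in a failure.

\begin{lem}\label{lem-virt}
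Assume {\rm(E)} and $\rho<1$. Let either $p=1$ and $0<\eta<1$, or $p>1$ and $\eta=0$.
There are constants $\eps>0$ and $K,C_0\ge1$, and numbers $\ell_j=\ell_j(k_0,k)$, with the
following property. Suppose that $y\ge\max(1,t_0)$, that $m_{k_0}\ge Ky$, and that the
deterministic path $\chi$ satisfies (\ref{good}) for $t\le C_0m_k$. Then
\[
C_0^{-1}\rho^{(1+\eta)(k-k_0)}\le\PP(\calE_k)\le C_0\,\rho^{(1-\eta)(k-k_0)},
\]
and on $\calE_k$ the customer enters stage $k$ by time $C_0m_k$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
\emph{Sufficiency.} Lemma~\ref{lem-key} applies with $\gamma=\kappa$ in case (i), since
$\rho^{-1/\kappa}=b$. In case (ii) it applies with $\gamma=\max(2,1/\eps)$. Dynkin's
inequality with $\bbB=(0,\infty)$ gives
\[
\frac1t\int_0^t\PP(V(s)\ge2u)\,ds\le Cu^{-1/\gamma}.
\]
Take $u$ large, and apply (\ref{LV}) and Lemma~\ref{lem-tight} with $x=6u/h$.

\emph{Necessity.} Assume (E) and $\EE\Lambda<\infty$. By the strong law for regenerative
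processes, $B(t)/t\to\rho$ almost surely, and the fraction of time during which the system
is empty tends to a positive constant. In particular $\rho<1$. Start a busy period at
time $0$ with a service time $S_0$. Let $(p,\eta)$ and the constants be as in
Lemma~\ref{lem-virt}. We prove two claims.

\smallskip
\emph{Claim A. If, almost surely, (\ref{good}) holds for all $t$ with some random $y$,
then $b\rho^{1+\eta}<1$.}

Consider the times $t$ at which the only customer in the system is an orbiting
customer that arrived in $(0,S_0)$. These times lie in $[0,\Lambda]$. By the Mecke formula,
\[
\EE\Lambda\ge\lambda\,\EE\int_0^{S_0}ds\int_{S_0}^\infty\one(L(t)=0)\,\pi(s,t)\,dt,
\]
where $\pi(s,t)$ is the conditional probability, given the path of the system, that a
virtual customer arriving at $s$ is in orbit at $t$. Hence the inner integral is finite
for almost every path and $s$.

Fix such a path and $s$. Choose $y\ge\max(1,S_0)$ satisfying (\ref{good}), and $k_0$ with
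$m_{k_0}\ge Ky$. With positive probability the virtual customer is in stage $k_0$ at time
$S_0$. Given $\calE_k$, it is in stage $k$ throughout $[C_0m_k,2C_0m_k]$ with probability at
least $e^{-2C_0}$. For large $k$, the system is empty for a time at least $cm_k$ in this
interval. Different stages give disjoint events, so $\sum_km_k\rho^{(1+\eta)k}<\infty$.
This proves Claim A.

\smallskip
\emph{Claim B. If $b\rho\le1$, $p<2$ and $\EE S^p<\infty$, then
$\EE[S^{1+1/\kappa-4\eta};S>1]<\infty$.}

Condition on $S_0=y$, with $y$ large. Let $k_0$ be the least index with $m_{k_0}\ge Ky$, and put
\[
k=k_0+\lceil\log y/\log(1/\rho)\rceil,\qquad t^*=C_0m_k\ge y^{1+1/\kappa}.
\]
Let $G$ be the event that (\ref{good}) holds on $[0,t^*]$. By Lemma~\ref{lem-lin},
$\PP(G)\ge1/2$. Call a customer \emph{persistent} if it arrives in $(0,y/2]$, is in stage
$k_0$ at time $y$, then realizes $\calE_k$, and then stays in stage $k$ for longer than $t^*$.
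Let $Y$ be the number of persistent customers on $G$, and put $Y=0$ off $G$.

Let $\omega_1,\omega_2,\dots$ be independent unit exponentials. A customer arriving in
$(0,y/2]$ is in stage $k_0$ at time $y$ with probability at least
\[
e^{-1}\,\PP\Big(\sum_{i\ge1}b^{-i}\omega_i\le\frac1{2bK}\Big)>0 .
\]
By Lemma~\ref{lem-virt}, given a path in $G$, a virtual customer arriving in $(0,y/2]$ is
therefore persistent with probability between $cy^{-1-\eta}$ and $Cy^{-1+\eta}$. Two virtual
customers are conditionally independent. Adding or deleting persistent customers does
not change $\chi$ on $[0,t^*]$. The Mecke formula with $r=1,2$ now yields
\[
cy^{-\eta}\le\EE Y\le Cy^\eta,\qquad\EE Y(Y-1)\le Cy^{2\eta}.
\]
So $\PP(Y\ge1)\ge(\EE Y)^2/\EE Y^2\ge cy^{-4\eta}$. Since $Y\ge1$ implies $\Lambda\ge t^*$, we get
$\EE[\Lambda\mid S_0=y]\ge cy^{1+1/\kappa-4\eta}$. This proves Claim B.

\smallskip
Claim A with $p=1$ and $\eta\downarrow0$ gives $b\rho\le1$. Claim B with $p=1$ and small $\eta$
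then gives $\EE S^p<\infty$ for some $p\in(1,2)$. Now use this $p$ and $\eta=0$. Claim B gives
$\EE S^{1+1/\kappa}<\infty$. The hypothesis of Claim A holds by Lemma~\ref{lem-lin}(i), and
so $b\rho<1$.
\end{proof}

\subsection{Mean queue length}

\begin{thm}\label{thm-mean}
Assume {\rm(E)}, $b\rho<1$ and $\EE S^2<\infty$. Then
\[
\EE L=\rho+\frac{b\lambda^2\,\EE S^2}{2(1-b\rho)}+\frac{\lambda\rho m}{1-b\rho}.
\]
\end{thm}

Setting $b=1$ recovers the classical formula \cite{Fali97}.

\begin{proof}
The queue is stable by Theorem~\ref{thm-stab}, and $\EE V<\infty$ by
Lemma~\ref{lem-lin}(ii). Services start at rate $\lambda$, so $\EE\chi=\rho$ and
$\EE R=\lambda\EE S^2/2$. Let $N_k$ be the number of customers in stage $k$. Equating the
rates into and out of each stage gives
\[
\EE N_0/m_0=\lambda\rho,\qquad\EE N_{k+1}/m_{k+1}=\EE[N_k\chi]/m_k .
\]
Multiplying by the means and summing, we obtain
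\begin{equation}\label{flux}
\EE N=\lambda\rho m+b\,\EE[N\chi].
\end{equation}
Apply rate conservation to $\int_0^{V}\min(v,n)\,dv$ and let $n\to\infty$. This gives
$\EE[V\chi]=\rho\EE V+\lambda\EE S^2/2$. Here $\EE V=h\EE N+\EE R$ and
$\EE[V\chi]=h\EE[N\chi]+\EE R$. Hence $\EE[N\chi]=\rho\EE N+\lambda^2\EE S^2/2$. Substitute this
in (\ref{flux}) and use $\EE L=\rho+\EE N$.
\end{proof}

\subsection{Tail asymptotics}

We first define a fluid model for the recovery from a long service under (E). Let
$\omega_i$, $i\in\bbZ$, be independent unit exponentials, and put $E_j=\sum_{i\le j}b^i\omega_i$.
For $\theta>0$, place in stage $j\in\bbZ$ the mass
\[
\zeta_j(0)=\lambda\int_0^\theta\PP(E_{j-1}\le s<E_j)\,ds .
\]
The total mass is $\lambda\theta$. Given a measurable $q:[0,\infty)\to[0,1]$, let each particle
of this mass move as follows. In stage $j$ it retries at rate $b^{-j}$. A retrial at time $t$
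removes it with probability $q(t)$, and otherwise takes it to stage $j+1$. Let $\zeta_j(t)$ be
the resulting mass in stage $j$, and put
\[
r[q](t)=\sum_jb^{-j}\zeta_j(t),\qquad Z[q](t)=\sum_j\zeta_j(t).
\]

\begin{lem}\label{lem-model}
Let $\rho<1$. Up to null sets, there is a unique solution $q_\theta$ of
\begin{equation}\label{fixed}
q=\frac{1-\rho}{1+h\,r[q]} .
\end{equation}
It satisfies $0<q_\theta<1-\rho$, and $Z_\theta:=Z[q_\theta]$ satisfies
\begin{equation}\label{cons}
Z_\theta(t)=\lambda\theta-\frac1h\int_0^t\big(1-\rho-q_\theta(s)\big)\,ds .
\end{equation}
Moreover, $Z_\theta(t)\to0$ as $t\to\infty$, uniformly for bounded $\theta$.
\end{lem}

For $0<\xi<\lambda\theta$, let $t_\xi$ solve $Z_\theta(t_\xi)=\xi$, and put
$J(\theta,\xi)=\int_0^{t_\xi}q_\theta(s)\,ds$. This is the idle time of the server while the fluid
drains to level $\xi$. Put $J=0$ for $\xi\ge\lambda\theta$. Shifting the stages by one shows
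that $J(b\theta,b\xi)=bJ(\theta,\xi)$.

Under (S) we instead define $Z_\theta(t)=(\lambda\theta-(1-\rho)t/h)^+$ and $J\equiv0$.

\begin{lem}\label{lem-fluid}
Assume $\rho<1$ and either {\rm(E)} or {\rm(S)}. Let $n\to\infty$, through the set $\{m_k\}$ in
case {\rm(E)}. Suppose that a service of length $y$ starts at time $0$, with a fixed
initial orbit, and that $y/n\to\theta>0$. Then
\[
n^{-1}\big(L(y+nt),\,V(y+nt)\big)\to\big(Z_\theta(t),\,hZ_\theta(t)\big)
\]
in probability, uniformly for $t$ in compact subsets of $[0,\infty)$.
\end{lem}

\begin{thm}\label{thm-tail}
Let $H\in\mathcal R(-\alpha)$ with $\alpha>1$.
\begin{enumerate}
\item[(i)] Under {\rm(S)}, if $\rho<1$, then $\PP(L>x)\sim\PP(L^{(\infty)}>x)$.
\item[(ii)] Under {\rm(E)}, if $b\rho<1$ and $\alpha>1+1/\kappa$, then
\[
\PP(L>x)\sim\Psi(x/m)\,\PP(L^{(\infty)}>x),
\]
where
\[
\Psi(\xi)=1+\alpha(\alpha-1)(\xi/\lambda)^{\alpha-1}\int_{\xi/\lambda}^\infty J(\theta,\xi)\,\theta^{-\alpha-1}d\theta .
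\]
The function $\Psi$ is finite and continuous, $\Psi(b\xi)=\Psi(\xi)$, and $\min\Psi>1$.
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem~\ref{thm-stab}, part (ii) covers every stable load except possibly the one
with $\alpha=1+1/\kappa$. We do not determine whether $\Psi$ can be constant.
\end{rem}

\begin{proof}
We follow the single-big-jump approach (see, e.g., \cite{Bacc04}), using
Lemma~\ref{lem-key} to exclude all other ways of reaching a high level. Take
$\gamma=\kappa$ under (E), and any $\gamma>1$ with $1+1/\gamma<\alpha$ under (S).

\emph{Step 1: a first bound.} Dynkin's inequality, Lemma~\ref{lem-key}(ii) and Karamata's
theorem give
\[
\PP(V>2u)\le Cu^{-1/\gamma}\PP(V>u/2)+Cu\oH(u).
\]
So $f(u)=\PP(V>u)/(u\oH(u))$ satisfies $f(2u)\le f(u/2)/2+C$ for large $u$. Iterating, we get
\begin{equation}\label{apriori}
\PP(V>u)=O(u\oH(u)).
\end{equation}

\emph{Step 2: one long service.} Let $n=x$ under (S), and let $n$ be the largest $m_k\le x$
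under (E). It suffices to let $x\to\infty$ along sequences on which $x/n$ has a limit
$\xi\ge1$. Fix a large $K$, and put
\[
u=hx/6,\qquad\bbB=(u/2,Kn].
\]
Choose $M>K$ such that $Z_\theta(M-\theta)<1/7$ for all $\theta\le K$. Let $\PP_s$ be the law of the
system when a customer with service time $s$ arrives at time $0$ and finds the stationary
state. We claim that if $s\in\bbB$ and $s/n\to\theta$, then
\begin{align}
\frac1n\,\EE_s\int_0^{Mn}\one(L(t)>x)\,dt&\to\calT(\theta,\xi):=\frac{(\theta-\xi/\lambda)^++J(\theta,\xi)}{1-\rho},\label{occ}\\
\frac1n\,\EE_s\big[F_u(X(Mn));\,V(0-)\le u/2\big]&\to0.\label{end}
\end{align}

The waiting time of this customer and the orbit at the start of its service are finite
and do not depend on $s$. Hence Lemma~\ref{lem-fluid} applies conditionally on them. In
the fluid scale, the queue grows at rate $\lambda$ for a time $\theta$ and then follows
$Z_\theta$, which is strictly decreasing while positive. If $\lambda\theta>\xi$, the time spent above
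$\xi$ is $\theta-\xi/\lambda+t_\xi$, where $(1-\rho)t_\xi=h(\lambda\theta-\xi)+J(\theta,\xi)$. This proves
(\ref{occ}).

By the choice of $M$, we have $V(Mn)\le u$, and hence $F_u(X(Mn))=0$, with probability
tending to one. For (\ref{end}) it remains to show that $F_u(X(Mn))/n$ is uniformly
integrable on $\{V(0-)\le u/2\}$. We use Lemma~\ref{lem-key}(i). First,
$V(Mn)/n\le C+A(Mn)/n$ is bounded in $L^p$ for every $p<\alpha$, and $\alpha>1+1/\gamma$. Second,
the customers present before time $0$ never contribute to the sum in that lemma. Let $m(t)$
be the mean retrial time, at age $t$, of a customer who is always blocked. Since
$m_{k+1}/m_k$ is bounded, $\frac{d}{dt}\EE m(t)^\gamma\le C\EE m(t)^{\gamma-1}$, and so
$\EE m(t)^\gamma\le C(1+t)^\gamma$. The sum therefore has mean $O(n^{1+\gamma})$, and its
contribution to $F_u/n$ is bounded in $L^\gamma$. This proves (\ref{end}).

The two limits hold along all such sequences. Therefore $\calT$ is continuous and the
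convergence is uniform in $s\in\bbB$. Note that $\calT(\theta,\xi)=0$ for $\theta\le\xi/\lambda$ and that
$u/2<x/\lambda$. Regular variation now gives
\begin{equation}\label{main-term}
\frac{1}{n\oH(n)}\int_\bbB\EE_s\Big[\int_0^{Mn}\one(L(t)>x)\,dt\Big]H(ds)
\to G_K(\xi):=\alpha\int_0^K\calT(\theta,\xi)\,\theta^{-\alpha-1}d\theta .
\end{equation}

\emph{Step 3: lower bound.} Give each arrival with service time in $\bbB$ the following
time interval of length $Mn$, cut short at the next such arrival. These intervals are
disjoint. Each is cut short with probability at most $\lambda Mn\oH(u/2)\to0$. Taking time
averages and using (\ref{main-term}), we obtain
\begin{equation}\label{lower}
\liminf\frac{\PP(L>x)}{\lambda n\oH(n)}\ge G_K(\xi).
\end{equation}

\emph{Step 4: upper bound.} Open a \emph{window} of length $Mn$ whenever a customer with
service time in $\bbB$ arrives while $V\le u/2$ and no window is open. Let $\widetilde F(t)$
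equal $F_u(X(t))$ outside windows and $0$ inside them. It does not jump when a window
opens. Outside windows, apply Lemma~\ref{lem-key}(ii) with the complement of $\bbB$ if
$V\le u/2$, and with $(0,\infty)$ otherwise. The drift of $\widetilde F$ is then at most
\[
-\delta\one(V\ge2u)+Cu^{-1/\gamma}\one(V>u/2)+Cu^{-1/\gamma}\EE[S^{1+1/\gamma};S>Kn].
\]
When a window closes, $\widetilde F$ jumps up to $F_u$. Let $P_{\rm out}$ be the upper limit of the
expected fraction of time spent outside windows with $V\ge2u$. Applying Dynkin's inequality
between windows and taking time averages, we get
\begin{align*}
\delta P_{\rm out}\le{}&Cu^{-1/\gamma}\PP(V>u/2)+Cu^{-1/\gamma}\EE[S^{1+1/\gamma};S>Kn]\\
&+\lambda\int_\bbB\EE_s\big[F_u(X(Mn));V(0-)\le u/2\big]H(ds).
\end{align*}
The first and third terms are $o(n\oH(n))$, by (\ref{apriori}) and (\ref{end}). For large $n$,
the second is at most $CK^{1+1/\gamma-\alpha}n\oH(n)$, with $C$ independent of $K$ and $\xi$. Time
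with $L>x$ inside windows is bounded through (\ref{main-term}). Time with $L>x$ and
$V<2u$ is negligible by (\ref{LV}). Therefore
\begin{equation}\label{upper}
\limsup\frac{\PP(L>x)}{\lambda n\oH(n)}\le G_K(\xi)+CK^{1+1/\gamma-\alpha}.
\end{equation}

\emph{Step 5: conclusion.} Inequalities (\ref{lower}) and (\ref{upper}) hold for all large
$K$. So $G_K$ increases uniformly to a finite continuous limit $G_\infty$, and
$\PP(L>x)\sim\lambda n\oH(n)G_\infty(\xi)$. The term $(\theta-\xi/\lambda)^+$ in $\calT$ contributes
\[
\frac{(\xi/\lambda)^{1-\alpha}}{(1-\rho)(\alpha-1)}
\]
to $G_\infty(\xi)$. By Proposition~\ref{prop-std}, this is the limit of
$\PP(L^{(\infty)}>x)/(\lambda n\oH(n))$. The ratio of the two tails thus tends to $1$ under (S)
and to $\Psi(\xi)$ under (E). Periodicity of $\Psi$ follows from the scaling of $J$, and
$\Psi>1$ follows from $q_\theta>0$.
\end{proof}

\section{Proof of the Key Lemma (Lemma~\ref{lem-key})}\label{sec-key}

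The workload has drift $\rho-\chi$. Adding a multiple of $V$ to a customer's mean retrial
time therefore lets us replace $\chi$ by $\rho$ in the drift. This is an instance of the
perturbed test function method. We first compute the drift in a form that also serves for
Lemma~\ref{lem-lin}.

Fix $u\ge0$, $a>0$ and $\beta>1$. Let $\mu_k\ge m_k$ be nondecreasing numbers such that, for each $k$,
\begin{equation}\label{label}
\text{either}\quad\mu_{k+1}=\mu_k,\qquad\text{or}\quad\mu_k=m_k\ \text{ and }\ \mu_{k+1}\le\beta\mu_k .
\end{equation}
Lay the service times $S_1,\dots,S_N$ end to end, in this order, on $(0,V-R]$. Put
$\mu(v)=\mu_{k_i}$ on the $i$th interval and $\mu(v)=0$ on $(V-R,V]$, and put $z(v)=\mu(v)+aV$. Let
$\varphi\ge0$ be continuous and nondecreasing, and let $\psi(z)=\int_0^z\varphi$. Define
\[
\Phi=\int_u^V\{\psi(z(v))-\psi(av)\}\,dv,\qquad D=\int_u^V\varphi(z(v))\,dv,
\]
where $\int_u^V$ is zero if $V\le u$.

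\begin{lem}\label{lem-drift}
Let $\rho<1$, and put
\[
\Theta(z)=\max\Big\{\int_1^\beta\varphi(tz)\,dt-(1-\rho)a\varphi(z),\ \ \rho a\varphi(z)-\int_0^1\varphi(tz)\,dt\Big\}.
\]
Then
\begin{align}
\calA_0\Phi+\rho aD&\le\int_u^V\Theta(z(v))\,dv,\label{d0}\\
\Delta_s\Phi&\le as\int_u^V\varphi(z(v)+as)\,dv
+s(\mu_0+as)\,\varphi(\mu_0+aV+as)\,\one(V+s>u).\label{d1}
\end{align}
\end{lem}

\begin{proof}
Let $s_i$ be the length of the part of the $i$th interval that lies above $u$. Then
\begin{equation}\label{split}
\Phi=\sum_is_i\{\psi(\mu_{k_i}+aV)-\psi(aV)\}+\int_u^V\{\psi(aV)-\psi(av)\}\,dv .
\end{equation}
Differentiating in $R$ shows that service changes $\Phi$ at rate $-aD\chi$. Now consider
customer $i$, and write $\mu=\mu_{k_i}$ and $z=\mu+aV$.

Suppose the server is busy. By (\ref{label}), a failure of customer $i$ contributes at most
\[
s_i\int_1^\beta\varphi(t\mu+aV)\,dt\le s_i\int_1^\beta\varphi(tz)\,dt
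\]
to the drift. This gives (\ref{d0}) with the first expression in $\Theta$.

Suppose the server is idle. Customer $i$ starts service at rate at least $1/\mu$. This leaves
$V$ unchanged, removes the $i$th term of (\ref{split}), and does not increase any other
$s_j$. Its contribution is at most
\[
-s_i\int_0^1\varphi(t\mu+aV)\,dt\le-s_i\int_0^1\varphi(tz)\,dt .
\]
This gives (\ref{d0}) with the second expression.

An arrival replaces $V$ by $V+s$. If it is blocked, it also adds a term to the sum in
(\ref{split}). The weight of this term is at most the length of the part of $(V,V+s]$ above
$u$. Hence
\[
\Delta_s\Phi\le\int_u^V\{\psi(z(v)+as)-\psi(z(v))\}\,dv
+\int_{\max(u,V)}^{\max(u,V+s)}\{\psi(\mu_0+aV+as)-\psi(av)\}\,dv,
\]
and (\ref{d1}) follows because $\varphi$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Put $\beta=\rho^{-1/\gamma}$ and $a=1/(\rho\gamma)$. Then
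\begin{equation}\label{balance}
(1-\rho)a=\int_1^\beta t^{\gamma-1}dt,\qquad\rho a=\int_0^1t^{\gamma-1}dt .
\end{equation}
Take $\mu_k=m_{\max(k,k_1)}$, with $k_1$ so large that (\ref{label}) holds. By (\ref{balance}),
the choice $\varphi(z)=z^{\gamma-1}$ gives $\Theta\equiv0$. We bend this power slightly to obtain a
strictly negative drift. Fix $0<\eta<\min(1/\gamma,\gamma-1)$, and define
\[
\varphi_T(z)=\Big(1-e^{-(z+z^{1-\eta})/T}\Big)^{\gamma-1}\quad(T>0),\qquad\varphi_0\equiv1 .
\]
Let $\Phi_T$ be the function $\Phi$ built from $\varphi_T$. Both $\varphi_T$ and $\Phi_T$ are
nonincreasing in $T$, and $\Phi_T$ is continuous in $T$. We set
\[
F_u=\min_{T\ge0}\{T+\Phi_T/u\}.
\]
This is locally Lipschitz in $R$, because $D\le V$ for every $T$.

We assume $u\ge\max(1,1/a,2\mu_0/a,2\mu_0)$, so that $z(v)\ge av\ge1$ for $u\le v\le V$. Constants
below do not depend on $u$, $T$ or the state, and $\asymp$ denotes equality up to such
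constants. For $z\ge1$,
\begin{equation}\label{size}
\varphi_T(z)\asymp\min(1,z/T)^{\gamma-1}.
\end{equation}
Thus $\Phi_T\le CT^{1-\gamma}\int_u^Vz(v)^\gamma dv$. Optimizing over $T$ and using
$\mu_k\le m_k+\mu_0$ proves (i).

For (ii), fix a state and let $T$ be a minimizer in that state. Then
$\calA_0F_u\le\calA_0\Phi_T/u$. Put
\[
w(z)=\min(1,z/T)+z^{-\eta},\qquad W=\int_u^V\varphi_T(z(v))\,w(z(v))\,dv .
\]

\emph{Step 1: service and retrials.} For $T>0$ and $g=(z+z^{1-\eta})/T$,
\[
\frac{z\varphi_T'(z)}{\varphi_T(z)}=(\gamma-1)\,\frac{g}{e^g-1}\Big(1-\frac{\eta}{1+z^\eta}\Big).
\]
This is at most $\gamma-1$ for all $z>0$, and at most $\gamma-1-cw(z)$ for $z\ge1/2$. The same bounds
hold for $T=0$. Integrating them gives, for $z\ge1$,
\begin{align*}
\varphi_T(tz)&\le t^{\gamma-1}\varphi_T(z)\{1-c(t-1)w(z)\},&&1\le t\le\beta,\\
\varphi_T(tz)&\ge t^{\gamma-1}\varphi_T(z)\{1+c(1-t)w(z)\},&&0<t\le1,
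\end{align*}
and also $\varphi_T(tz)\le t^{\gamma-1}\varphi_T(z)$ for all $t\ge1$. By (\ref{balance}),
$\Theta\le-\delta_0\varphi_Tw$ on $[1,\infty)$ for some $\delta_0>0$. So (\ref{d0}) yields
\begin{equation}\label{neg}
u\calA_0F_u+\rho aD\le-\delta_0W .
\end{equation}

\emph{Step 2: a lower bound on $W$.} We show that
\begin{equation}\label{Wlow}
W\ge cu\qquad\text{if }V\ge2u .
\end{equation}
If $T=0$, then $W\ge V-u\ge u$. If $T>0$, comparison with $T/2$ in the definition of $F_u$ gives
\[
\frac{uT}2\le\Phi_{T/2}-\Phi_T=\int_u^V\int_{av}^{z(v)}\{\varphi_{T/2}(t)-\varphi_T(t)\}\,dt\,dv .
\]
The integrand is at most $C(t/T)^{\gamma-1}$ for $t\le T$, and at most $Ce^{-t/T}$ for $t>T$. By
(\ref{size}), the inner integral is at most $CT\min(1,z/T)^\gamma\le CT\varphi_T(z)w(z)$, where
$z=z(v)$. This proves (\ref{Wlow}).

\emph{Step 3: arrivals.} Put $\tau=s^{1+1/\gamma}u^{-1/\gamma}$, so that $s^2(s/\tau)^{\gamma-1}=u\tau$.
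We claim that
\begin{equation}\label{jump}
u\Delta_sF_u\le asD+C\{e_1(s)+e_2(s)+e_3(s)+u\tau\one(s>u/2)\},
\end{equation}
where
\begin{align*}
e_1(s)&=s^2\int_u^V\frac{\varphi_T(z(v))}{z(v)}\,\one(as\le z(v))\,dv,\\
e_2(s)&=s(1+s)\,\varphi_T(aV)\,\one(s\le V,\ V\ge2u),\\
e_3(s)&=s(1+s)\,\one(s\le u,\ V>u/2).
\end{align*}
We shall use
\begin{equation}\label{incr}
\varphi_T(z+as)\le(1+Cs/z)\,\varphi_T(z)\qquad\text{for }as\le z .
\end{equation}

First let $s\le\max(u,V)/2$. We keep the same $T$ after the arrival, so that
$u\Delta_sF_u\le\Delta_s\Phi_T$. The first term of (\ref{d1}) vanishes unless $V>u$. If $V>u$, then
$as\le z(v)$, and (\ref{incr}) bounds this term by $asD+Ce_1(s)$. The second term vanishes if
$V\le u/2$. It is at most $Ce_3(s)$ if $u/2<V<2u$. It is at most $Ce_2(s)$ if $V\ge2u$, since
then $\mu_0+aV+as\le2aV$.

Next let $s>\max(u,V)/2$. We use $T+\tau$ after the arrival. Since $\Phi_{T+\tau}\le\Phi_T$,
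\[
u\Delta_sF_u\le u\tau+\Delta_s\Phi_{T+\tau}.
\]
Apply (\ref{d1}) with $\varphi_{T+\tau}\le\min(\varphi_T,\varphi_\tau)$. In the first term, the points $v$
with $as\le z(v)$ contribute at most $asD+Ce_1(s)$. The other points contribute at most
\[
asV\varphi_\tau(2as)\le Cs^2(s/\tau)^{\gamma-1}=Cu\tau .
\]
The second term is also at most $Cu\tau$, because $V<2s$ and $\mu_0<s$. This proves (\ref{jump}).

\emph{Step 4: integration.} The moment assumption gives
$\EE[S(1+S);S\le t]\le Ct^{1-1/\gamma}$ for $t\ge1$. Hence
\[
\EE e_3(S)\le Cu^{1-1/\gamma}\one(V>u/2),\qquad
\EE e_1(S)\le C\int_u^V\varphi_T(z(v))\,z(v)^{-1/\gamma}dv\le Cu^{\eta-1/\gamma}W .
\]
Since $\eta<\gamma-1$, (\ref{size}) shows that $\varphi_T(z)w(z)\ge c\varphi_T(aV)V^{-\eta}$ for all
$z\ge aV$. If $V\ge2u$, it follows that $W\ge c\varphi_T(aV)V^{1-\eta}$. So
$\EE e_2(S)\le Cu^{\eta-1/\gamma}W$ as well.

Every term on the right of (\ref{jump}) is nonnegative. We integrate (\ref{jump}) over $\bbB$
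and add (\ref{neg}). The terms in $D$ cancel, and we obtain
\begin{align*}
\calA_0F_u+\lambda\int_\bbB\Delta_sF_u\,H(ds)\le{}&-\big(\delta_0-Cu^{\eta-1/\gamma}\big)\frac Wu
+Cu^{-1/\gamma}\one(V>u/2)\\
&+Cu^{-1/\gamma}\EE[S^{1+1/\gamma};S\in\bbB,\ S>u/2].
\end{align*}
As $\eta<1/\gamma$, the bracket exceeds $\delta_0/2$ for large $u$. Now (\ref{Wlow}) gives (ii).
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem-tight}}

We use the Krylov--Bogolyubov argument. Let $Y_i$ be the multiset of stages in the orbit just
after the $i$th departure, with $Y_0=\emptyset$. This is a Markov chain. Between departures $i$
and $i+1$ we have $L\ge|Y_i|$, and this interval has conditional mean length at most
$1/\lambda+h$. The number of departures by time $t$ exceeds $2\lambda t$ with probability tending to
zero. The hypothesis therefore implies
\begin{equation}\label{ces}
\limsup_{n\to\infty}\frac1n\sum_{i<n}\PP(|Y_i|\le x)>0 .
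\end{equation}

Add an absorbing stage $\infty$, whose customers retry at rate $\lim_k1/m_k$. The multisets
of a given size now form a compact space. The extended kernel $P$ maps bounded continuous
functions to continuous functions. By (\ref{ces}), the Ces\`aro averages of the laws of
$Y_i$ have a nonzero vague limit point $\nu$. For continuous $f\ge0$ of compact support, we have
$\nu(Pf)\le\nu(f)$. Since $\nu$ is finite, it is invariant.

If $m_k\to\infty$, customers in stage $\infty$ never retry. Deleting them maps $\nu$ to a finite
invariant measure of the original chain. If $(m_k)$ is bounded, we keep the extended chain.
In either case $\emptyset$ is accessible from every state, and so it has positive invariant
mass. Thus $\emptyset$ is positive recurrent, and $\EE\Lambda<\infty$.\qed

\subsection{Proof of Lemma~\ref{lem-lin}}

Apply Lemma~\ref{lem-drift} with $\varphi\equiv1$, $a=\beta=b$ and $\mu_k=m_k$. Then
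$\Theta\equiv b\rho-1$, and for every $\bbB$,
\begin{equation}\label{lin}
\calA_0\Phi+\lambda\int_\bbB\Delta_s\Phi\,H(ds)\le-(1-b\rho)(V-u)^++\lambda\EE[S(m+bS);S\in\bbB].
\end{equation}
Taking $u=0$ and $\bbB=(0,\infty)$ proves (ii).

For (i), let $u\ge1$ and $V(0)\le u$. Then $\Phi$ starts at $0$, and $\Phi\ge bu^2/2$ when $V>2u$. A
service time larger than $u$ arrives by time $t$ with probability at most $\lambda t\oH(u)$. Suppress
such arrivals, apply (\ref{lin}) with $\bbB=(0,u]$, and stop when $V>2u$. This gives
\[
\PP\Big(\sup_{s\le t}V(s)>2u\Big)\le Ctu^{-2}\,\EE\min(S,u)^2 .
\]
Use this bound on consecutive intervals of lengths $(8u_j/\eps)^p$, at the levels $u_j=2^jy$,
$j\ge0$. It shows that $V(t)\le\max(2y,\eps t^{1/p}/2)$ for all $t$, except with probability at most
\[
C\,\EE\sum_{j\ge0}u_j^{p-2}\min(S,u_j)^2 .
\]
The sum is at most $CS^p$ and tends to zero as $y\to\infty$, so its expectation tends to zero. By
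the Marcinkiewicz--Zygmund strong law, $A(t)-\rho t=o(t^{1/p})$ almost surely. Hence
$|A(t)-\rho t|\le y+\eps t^{1/p}/2$ for all $t$, with probability tending to one. Now use
$B(t)=V(0)+A(t)-V(t)$.\qed

\subsection{Proof of Lemma~\ref{lem-virt}}

Put $e(t)=3y+\eps t^{1/p}$ and $\bar t_j=y+\sum_{i=k_0}^j\ell_im_i$. In both cases below,
$\bar t_{k-1}\le C_0m_k$ for a suitable $C_0$. Suppose the earlier requirements of $\calE_k$ are
met and the sojourn in stage $j$ starts at time $t$. Then $t+\ell_jm_j\le\bar t_j$, and the $j$th
requirement has conditional probability $\int_0^{\ell_j}e^{-v}\chi(t+m_jv)\,dv$. Integration by parts
gives
\begin{equation}\label{step}
\Big|\int_0^{\ell_j}e^{-v}\chi(t+m_jv)\,dv-\rho(1-e^{-\ell_j})\Big|\le\frac{2e(\bar t_j)}{m_j}.
\end{equation}

If $p=1$, take $\ell_j=\ell\ge1$. Then $\bar t_j\le C\ell m_j$, and the right side of (\ref{step}) is at
most $6/K+C\eps\ell$. Choose $\ell$ large, and then $\eps$ small and $K$ large. Each conditional
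probability then lies in $[\rho^{1+\eta},\rho^{1-\eta}]$.

If $p>1$, take $\eps=1$ and $\ell_j=1+\min(j-k_0,k-j)$. Then $\sum_je^{-\ell_j}\le C$ and
$\bar t_{k-1}\le Cm_k$. Also $\bar t_j\le C(1+j-k_0)m_j$, so the right sides of (\ref{step}) have sum at
most $C(K^{-1}+K^{1/p-1})$. This is less than $\rho/4$ for large $K$. The product of the
conditional probabilities is therefore within constant factors of $\rho^{k-k_0}$.\qed

\subsection{Proof of Lemma~\ref{lem-model}}

Increasing $q$ decreases every $\zeta_j(t)$. The density of $E_j$ is
$b^{-j}\PP(E_{j-1}\le t<E_j)$, and $E_j$ has the law of $b^jE_0$. Hence, for $t>0$,
\begin{equation}\label{rbound}
0<r[q](t)\le r[0](t)=\lambda\sum_j\PP(t<b^jE_0\le t+\theta)\le\lambda\{1+\log_b(1+\theta/t)\}.
\end{equation}
The right side of (\ref{fixed}) is an order-preserving map on the complete lattice of measurable
functions $q:[0,\infty)\to[0,1]$ modulo null sets. By the Knaster--Tarski theorem, it has a least
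fixed point $q_-$ and a greatest fixed point $q_+$. For any fixed point, mass is removed at rate
$qr[q]=(1-\rho-q)/h$. This gives (\ref{cons}).

We now combine monotonicity with conservation, in the manner of Crandall and Tartar
\cite{Cran80}. Monotonicity gives $Z[q_+]\le Z[q_-]$. On the other hand, (\ref{cons}) gives
\[
Z[q_+](t)-Z[q_-](t)=\frac1h\int_0^t(q_+-q_-)\,ds\ge0 .
\]
So $q_+=q_-$.

By (\ref{rbound}), $0<q_\theta<1-\rho$. Moreover, for $\theta\le K$ and $t\ge1$, $q_\theta(t)$ is bounded below
by a positive constant, so every particle is eventually removed. The initial masses increase
with $\theta$. Dominated convergence then shows that $Z_\theta(t)\to0$ uniformly in $\theta\le K$.\qed

\subsection{Proof of Lemma~\ref{lem-fluid}}

Let $nI^n(t)$ be the idle time in $[y,y+nt]$. Apart from those of the initial customers, the
service times are i.i.d.\ in the order in which they start. By the law of large numbers,
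\begin{equation}\label{lln}
n^{-1}L(y+nt)=\lambda\theta+\lambda t-\frac{t-I^n(t)}h+o(1)
\end{equation}
in probability, uniformly on compact sets. The same holds for $V(y+nt)/(hn)$. The functions
$I^n$ are nondecreasing and $1$-Lipschitz. It therefore suffices to identify their
subsequential limits in distribution, which have the form $I(t)=\int_0^tq$ with $0\le q\le1$.

\emph{Case {\rm(S)}.} Fix $\eps>0$ and $t$. To reach a stage with $m_k>\eps n$, a new customer must
pass through all stages with means in $[\eps n/2,\eps n]$. If $(m_k)$ is unbounded, the number of
such stages tends to infinity. Hence, in any case, the expected number of customers that
reach a mean above $\eps n$ by time $y+nt$ is $o(n)$. All other orbiting customers retry at rate at
least $1/(\eps n)$. The expected number of successful retrials is $O(n)$, and so
\[
\limsup_{n}\ \EE\int_0^tn^{-1}L(y+ns)\,dI^n(s)\le C\eps .
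\]
Thus every limit $Z$ of (\ref{lln}) satisfies $Z\ge0$ and $\int Z\,dI=0$. This is the
one-dimensional reflection problem, whose solution is $Z(t)=(\lambda\theta-(1-\rho)t/h)^+$.

\emph{Case {\rm(E)}.} Write $n=m_l$, and let $n\zeta^n_j(t)$ be the number of customers in stage $l+j$
at time $y+nt$. By Poisson marking, $\zeta_j^n(0)\to\zeta_j(0)$. For fixed $j$ and large $n$,
\[
\zeta^n_j(t)=\zeta^n_j(0)+\int_0^tb^{1-j}\zeta^n_{j-1}(s)\,d(s-I^n(s))-\int_0^tb^{-j}\zeta^n_j(s)\,ds+M^n_j(t),
\]
where $M^n_j$ is a martingale with variance $O(1/n)$. So $(I^n,(\zeta^n_j)_j)$ is tight, with
continuous limits. We argue pathwise with one such limit. With $g_j=b^{-j}\zeta_j$, it satisfies
\begin{equation}\label{ode}
\zeta_j'=(1-q)g_{j-1}-g_j,\qquad j\in\bbZ .
\end{equation}
As in \cite{Aldo87}, we compare with the system in which every attempt fails. There the
number of new customers in stage $k$ is Poisson with mean at most $\lambda m_k$. It follows that
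$0\le g_j\le\lambda$, and that the scaled population of the stages up to $l+j$ is $O(b^j)$ in the limit.

We must show that no mass enters from $j=-\infty$. Fix $i\in\bbZ$ and count the services that start
in $[y,y+nt]$. Their scaled number tends to $\int_0^t(1-q)/h$. Customers in stages above $l+i$
account for $\int_0^tq\sum_{j>i}g_j$. The limit can be taken inside this sum because the stages above
$l+j$ contribute $O(b^{-j})$ in expectation, uniformly in $n$. By the balance of the stages up to
$l+i$, all other customers account for $\lambda t-\int_0^t(1-q)g_i+O(b^i)$. Therefore
\[
\int_0^t(1-q)g_i\,ds=\int_0^t\Big(\lambda-\frac{1-q}h+\sum_{j>i}qg_j\Big)ds+O(b^i).
\]
The left side is at most $\lambda t$. Hence $\sum_j\int_0^tqg_j<\infty$, and in particular
$\int_0^tqg_i\to0$ as $i\to-\infty$. It follows that, for every $t$,
\[
\int_0^tg_i\,ds\to\int_0^tf\,ds,\qquad\text{where}\quad f=\lambda-\frac{1-q}h+\sum_jqg_j .
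\]
Since $0\le g_i\le\lambda$, we have $g_i\to f$ weakly in $L^2[0,t]$. So $f\ge0$ and $qf=0$ almost everywhere.
On $\{q=0\}$ we would have $f=\lambda-1/h<0$. Consequently $q>0$ and $f=0$ almost everywhere.

The equation $f=0$ says that $q=(1-\rho)/(1+h\sum_jg_j)$. It also gives $\int_0^tg_i\to0$. By
(\ref{ode}), the masses $\zeta_j$, $j>i$, consist of the evolved initial mass of these stages and
of an inflow of total size at most $\int_0^tg_i$. Letting $i\to-\infty$, we see that the $\zeta_j$ are the
masses of the particle model driven by $q$. Thus $\sum_jg_j=r[q]$, and $q=q_\theta$ by
Lemma~\ref{lem-model}. The result follows from (\ref{lln}) and (\ref{cons}).\qed

\end{document}
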